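# Monopoly profits without commitment: the Coase conjecture fails in bargaining with a deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller makes offers to a privately informed buyer until a deadline. For power-law distributions of the buyer's value, Fuchs and Skrzypacz proved a Coase conjecture for this game: as offers become frequent, the seller earns no more than she would by waiting for the deadline. We show that this does not extend to general distributions with a positive density. For an explicit real-analytic density, every equilibrium gives the seller almost the full static monopoly profit when the deadline is distant and offers are sufficiently frequent. The conjecture also fails, by a fixed margin, for smooth distributions with increasing hazard rate that are arbitrarily close to uniform. In the positive direction, it holds for sufficiently small truncations of any distribution whose density is positive and analytic at zero.

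## 1 Introduction

We study the frequent-offer limit of bargaining with one-sided private information and a deadline. A seller with zero cost offers prices at the dates $0,T/N,\dots,T$ until the buyer accepts. Both parties discount at rate $r>0$. The buyer's private value has a continuous positive density on a compact interval with left endpoint $0$.

All perfect Bayesian equilibria give the seller the same expected payoff $J_N$. If $M$ denotes the static monopoly profit, then
$$e^{-rT}M\le J_N\le M.$$
The upper bound is her payoff under commitment. The lower bound is what she gets by making a single serious offer at the deadline. The Coase conjecture for this game is the assertion that
$$\lim_{N\to\infty}J_N=e^{-rT}M. \tag{1}$$
In particular, it predicts that profits vanish when the deadline is distant.

Fuchs and Skrzypacz [8] proved (1) for the distribution functions $F(x)=x^a$, for which backward induction can be carried out in closed form. To our knowledge, it has remained open whether (1) holds for general distributions with a positive density, or even for smooth ones with increasing hazard rate. We answer both questions in the negative. Our results are as follows.

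1. There is a positive real-analytic density for which $\liminf_N J_N\ge(1-e^{-rT})M$ for every $T$ (Theorem 10). As the deadline recedes, the seller's limiting payoff tends to the commitment payoff.
2. For every $T$ there are densities converging to the uniform density in $C^\infty$ for which (1) fails by a fixed margin (Theorem 11).
3. For an open and dense set of continuous positive densities, (1) fails for some truncation of the distribution (Proposition 9).
4. If the density is analytic at zero, then (1) holds for all sufficiently small truncations and all $T$ (Corollary 8).

The counterexamples share a mechanism. Suppose that the seller's continuation value has a kink at some buyer type, and that play below this type is Coasian. Selling past the kink makes the price collapse and gains her almost nothing over waiting. She therefore sells only a very small amount in each period, and the kink deepens at each step of the backward induction. In effect, she is committed not to serve lower types before the deadline. The kink need not be present in the last period, because backward induction can create it from a smooth perturbation.

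Section 1.1 reviews related work. Section 2 reduces the game to a recursion on convex functions. Section 3 contains the general results, and Section 4 the two counterexamples. One proof is deferred to the appendix.

### 1.1 Previous literature

The conjecture goes back to Coase [3]. Early formal treatments are due to Stokey [13] and to Sobel and Takahashi [12], who solved the finite-horizon game for power laws. Fudenberg, Levine and Tirole [9] and Gul, Sonnenschein and Wilson [10] proved the conjecture for an infinite horizon and values bounded away from the seller's cost. Without such a gap, [10] proves it for stationary equilibria. The skimming argument and backward induction in Section 2.1 are standard and follow [9, 10].

In the infinite-horizon game without a gap, Ausubel and Deneckere [1] sustain almost the monopoly profit by the threat of reversion to a Coasian equilibrium. Play in Theorem 10 resembles their construction. Their equilibria coexist with Coasian ones, whereas here backward induction leaves only one equilibrium payoff.

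The principle that frequent offers push the uninformed party down to her outside option also appears with arrivals of new traders [7] and with public news [4]. Several known departures from Coasian behaviour involve discrete values or finitely many buyers. Dilmé [6] solves the deadline game with two values and finds bursts of trade at the outset as well as at the deadline. With stochastic costs, Ortner [11] finds rents under discrete values but competitive outcomes under a continuum. Finite horizons with atomic buyers are studied in [2]. Delay concentrated at a single type occurs in Deneckere and Liang [5], where it is caused by interdependent values. Our examples have private values, constant cost and a positive density.

## 2 Model and problem formulation

We describe the distribution by its quantile function.

**Assumption.** The buyer's type $y$ is uniform on $[0,\bar y]$ and his value is $v(y)$. The function $v:[0,\infty)\to[0,\infty)$ is continuously differentiable and unbounded, with $v(0)=0$ and $v'>0$.

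Every continuous positive density on a compact interval starting at $0$ arises in this way. The values of $v$ beyond $\bar y$ play no role in the game. Lowering $\bar y$ truncates the distribution.

If the last offer is rejected, both parties get zero. An *equilibrium* is a perfect Bayesian equilibrium, possibly in mixed strategies. As usual, Bayes' rule applies after every sequence of offers that is rejected with positive probability.

Put $\Delta=T/N$. *Stage $k$* is the date $T-k\Delta$, so stages are counted backwards. We measure prices and payoffs in date-$T$ money and write
$$W_k=e^{rk\Delta},\qquad w_k=W_{k+1}-W_k.$$
Type $y$ gets $W_kv(y)-p$ by accepting the price $p$ at stage $k$. For $0\le k<N$ we have $r\Delta\le w_k\le re^{rT}\Delta$.

Let $V$ be convex and nondecreasing on $[0,\infty)$ with $V(0)=0$, and let $w>0$. Define
$$p(z)=V'(z+)+wv(z),\qquad \ell_z(y)=V(z)+(y-z)p(z),\qquad \mathbf B_wV(y)=\sup_{0\le z\le y}\ell_z(y).$$
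The function $p$ is strictly increasing and upper semicontinuous. The recursion to be studied is
$$V_0(y)=\max_{0\le z\le y}(y-z)v(z),\qquad V_{k+1}=\mathbf B_{w_k}V_k. \tag{2}$$
Note that $V_0=\mathbf B_10$ and $M=V_0(\bar y)/\bar y$. We write $\partial V$ for the subdifferential and suppress the dependence of $V_k$ on $N$.

### 2.1 Initial observations

**Lemma 1.** *The operator $\mathbf B_w$ has the following properties.*

*(i) The function $\mathbf B_wV$ is convex and nondecreasing, and $V\le\mathbf B_wV\le V+wV_0$. Its restriction to $[0,c]$ depends only on the restrictions of $V$ and $v$ to $[0,c]$.*

*(ii) For $y>0$ the supremum is attained. Every maximizer $z$ lies in $(0,y)$ and satisfies $p(z)\in\partial(\mathbf B_wV)(y)$.*

*(iii) Each one-sided derivative of $\mathbf B_wV$ at $y>0$ equals $p(z)$ for some maximizer $z$.*

*Proof.* Convexity gives
$$\ell_z(y)\le V(y)+w(y-z)v(z)\quad\text{for all }z\ge0, \tag{3}$$
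and $\ell_y(y)=V(y)$. Hence $\mathbf B_wV=\sup_{z\ge0}\ell_z$, and (i) follows.

The supremum over $[0,y]$ is attained by upper semicontinuity. As $z\uparrow y$,
$$\ell_z(y)-V(y)=(y-z)(wv(y)+o(1)),$$
so $\mathbf B_wV(y)>V(y)$. By (3), neither $0$ nor $y$ is a maximizer. A maximizing line supports $\mathbf B_wV$ at $y$, which proves (ii).

For (iii), let $y_j\to y$ from one side, with maximizers $z_j\to z$. Then $p(z_j)$ tends to the corresponding one-sided derivative $s$, and $s\le p(z)$. Moreover $V(z)+(y-z)s=\mathbf B_wV(y)>V(y)$, so $z<y$. Since $\ell_z(y)\le\mathbf B_wV(y)$, we get $p(z)=s$. ∎

**Proposition 2.** *An equilibrium exists, and in every equilibrium*
$$J_N=e^{-rT}V_N(\bar y)/\bar y.$$
*The first price lies in $\partial V_N(\bar y)$. On the equilibrium path, if the cutoff type at stage $k+1$ is $z$, then the price at that stage is $V_k'(z+)+w_kv(z)$ and the next price is $V_k'(z+)$.*

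*Proof.* Add a dummy stage $-1$ with $W_{-1}=0$, $V_{-1}=0$ and $w_{-1}=1$. The buyer's continuation utility after a rejection at stage $k+1$ is $W_k$-Lipschitz in his value. His gain from accepting is therefore continuous and strictly increasing in his type. After any history, the remaining types thus form an interval from $0$ to some $y$, which we call the state.

We prove the following by induction. At stage $k$, after any history with state $y>0$, the seller's continuation payoff multiplied by $y$ is $V_k(y)$. Moreover, type $y$ has continuation utility $W_kv(y)-\bar p$ for some $\bar p\in\partial V_k(y)$. This is trivial for $k=-1$.

Consider stage $k+1$ and state $y>0$, and put $\mathcal P(z)=\partial V_k(z)+w_kv(z)$. These intervals are disjoint and increase with $z>0$. Suppose that an offer $\pi$ leads to the state $z$.

- If $0<z<y$, then type $z$ is indifferent, so $\pi=\bar p+w_kv(z)\in\mathcal P(z)$.
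- If $z=y$, then $\pi\ge\min\mathcal P(y)$.
- If $z=0$, then $\pi\le0$.

In each case the seller gets $(y-z)\pi+V_k(z)\le\ell_z(y)$. The same three cases show that the offer $p(z)=\max\mathcal P(z)$, with $0<z<y$, leads to exactly the state $z$.

The seller therefore earns $V_{k+1}(y)$, and her optimal offers are the prices $p(z)$ with $z$ a maximizer. By Lemma 1 these lie in $\partial V_{k+1}(y)$ and are accepted by type $y$. This completes the induction. After an optimal offer, the expected next price $\bar p$ equals the largest element $V_k'(z+)$ of $\partial V_k(z)$. Hence the next price equals it almost surely.

For existence, note that the intervals $\mathcal P(z)$ cover $(0,\infty)$. After an offer $\pi\in\mathcal P(z)$ with $z<y$, let the types above $z$ accept. Let the seller then mix between $V_k'(z-)$ and $V_k'(z+)$ with mean $\pi-w_kv(z)$. Both prices are optimal by Lemma 1(iii). Higher offers are rejected and followed by $V_k'(y-)$. Nonpositive offers are accepted; if one is rejected, the seller believes that the type is $0$ and offers $0$ thereafter. Types who have deviated play a best response. These strategies form an equilibrium. ∎

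The bounds $e^{-rT}M\le J_N\le M$ now follow from Lemma 1(i).

## 3 Main theoretical results

Throughout, $N$ is large. The letters $C,c_1,c_2$ denote positive constants independent of $N$ and $k$, and $C$ may change from line to line.

### 3.1 A lower bound on the seller's payoff

We compare (2) with a solution of the same recursion that stays smooth.

**Definition 3.** Let $\tilde v$ satisfy the conditions imposed on $v$. Let $U_0$ be a fixed convex nondecreasing function on $[0,c]$ with $U_0(0)=0$. Define $U_{k+1}=\mathbf B_{w_k}U_k$, using $\tilde v$ in place of $v$. We call $(U_k)$ a *smooth solution on $[0,c]$* if there are $0<\kappa\le K$ such that $U_k\in C^2[0,c]$ and $\kappa\le U_k''\le K$ for all large $N$ and all $k\le N$.

**Theorem 4.** *Let $0<a<b<c$ and $0<t\le T$, and put $N_t=\lfloor t/\Delta\rfloor$. Let $(U_k)$ be a smooth solution on $[0,c]$ with $\tilde v=v$ on $[a,c]$. Suppose that*

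*(I) $V_k=U_k$ on $[a,b]$ for all large $N$ and all $k\le N_t$;*

*(II) $(V_0-U_0)(b+x)>0$ for small $x>0$, and $x\log\big[(V_0-U_0)(b+x)\big]\to0$ as $x\downarrow0$.*

*Then, for every $y>b$,*
$$\liminf_{N\to\infty}V_N(y)\ge U_0(b)+(y-b)\big[U_0'(b)+(e^{rt}-1)v(b)\big]. \tag{4}$$
*If $t=T$, $\bar y>b$ and $N$ is large, then in every equilibrium no type below $b$ trades before the deadline.*

The proof follows the right endpoint of the interval on which $V_k=U_k$. We show that a kink forms there within $o(N)$ stages, and that the endpoint then almost stops moving.

We first record the structure of the smooth solution. Denote its lines by $\tilde\ell_z$. For $0<y<c$, a maximizer $z$ for $U_{k+1}(y)$ satisfies the first-order condition $y=S_k(z)$, where
$$S_k(z)=z+\frac{w_k\tilde v(z)}{U_k''(z)+w_k\tilde v'(z)}. \tag{5}$$
It also satisfies $U_{k+1}'(y)=U_k'(z)+w_k\tilde v(z)$. Thus $z$ is a continuous, strictly increasing function of $y$, with $y-z=O(\Delta)$.

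Put $c'=(b+c)/2$. It follows that $S_k$ is strictly increasing on $[a,c']$. For $z$ in this interval, $\tilde\ell_z$ is tangent to $U_{k+1}$ at $S_k(z)$, and
$$U_{k+1}'(S_k(z))=U_k'(z)+w_kv(z),\qquad c_1\Delta\le S_k(z)-z\le C\Delta. \tag{6}$$

Set $\beta_0=b$. The next lemma defines $\beta_k$ recursively, for as long as these points remain in $[b,c']$. We write
$$s_k=V_k'(\beta_k+),\qquad d_k=s_k-U_k'(\beta_k).$$
Thus $d_k\ge0$ is the size of the kink of $V_k$ at $\beta_k$.

**Lemma 5.** *Suppose that $k<N_t$, $\beta_k\in[b,c']$ and $V_k=U_k$ on $[a,\beta_k]$. Then $V_{k+1}=U_{k+1}$ on $[a,\beta_k]$.*

*Let $\beta_{k+1}$ be the largest point of $[\beta_k,S_k(\beta_k)]$ such that $V_{k+1}=U_{k+1}$ on $[a,\beta_{k+1}]$. Put $x_k=\beta_{k+1}-\beta_k$ and $g_k=S_k(\beta_k)-\beta_{k+1}$. Then*
$$s_{k+1}\ge s_k+w_kv(\beta_k), \tag{7}$$
$$d_{k+1}-d_k\ge U_{k+1}'(S_k(\beta_k))-U_{k+1}'(\beta_{k+1})\ge\kappa g_k, \tag{8}$$
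$$d_kx_k\le Kg_k^2/2. \tag{9}$$

*Proof.* Let $y\in[b,S_k(\beta_k)]$. Using the point $S_k^{-1}(y)\in(a,\beta_k]$ in the definition of $V_{k+1}$ gives $V_{k+1}(y)\ge U_{k+1}(y)$.

No maximizer for $V_{k+1}(y)$ lies below $a$. Indeed, for $z<a$, condition (I) gives
$$p(z)<p(a)=U_{k+1}'(S_k(a))<U_{k+1}'(b)=V_{k+1}'(b-),$$
so $p(z)\notin\partial V_{k+1}(y)$. For $z\in[a,\beta_k)$ we have $\ell_z=\tilde\ell_z\le U_{k+1}$.

Consequently, if $V_{k+1}(y)\ne U_{k+1}(y)$, then every maximizer is at least $\beta_k$. In that case $y>\beta_k$ and
$$V_{k+1}'(y+)\ge p(\beta_k)=s_k+w_kv(\beta_k).$$
Together with (I), this proves the first assertion. If $g_k>0$, such points $y$ accumulate at $\beta_{k+1}$ from the right, and (7) follows.

Next, tangency and the bound $U_{k+1}''\le K$ give
$$\tilde\ell_{\beta_k}(\beta_{k+1})+d_kx_k=\ell_{\beta_k}(\beta_{k+1})\le V_{k+1}(\beta_{k+1})=U_{k+1}(\beta_{k+1})\le\tilde\ell_{\beta_k}(\beta_{k+1})+Kg_k^2/2.$$
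This is (9). If $g_k=0$, it forces $d_k=0$, and (7) then follows from (6) and $d_{k+1}\ge0$. Finally, (8) follows from (6) and (7). ∎

**Lemma 6.** *There is $\varepsilon>0$ such that, for all large $N$, we have $d_{k_0}>\varepsilon\Delta$ for some $k_0=o(N)$.*

*Proof.* Let $\gamma_0=b+\varepsilon\Delta$ and $\gamma_{k+1}=S_k(\gamma_k)$, with $\varepsilon$ to be chosen. We only use indices $k=o(N)$. For these, $b\le\beta_k<\gamma_k<c'$ by (6).

Put $e_k=U_k'(\gamma_k)-U_k'(\beta_k)$, so that $e_k\ge\kappa(\gamma_k-\beta_k)$. By (6) and (8),
$$e_{k+1}\le e_k+w_k\big(v(\gamma_k)-v(\beta_k)\big)+d_{k+1}-d_k\le(1+C\Delta)e_k+d_{k+1}-d_k.$$
Since $(d_k)$ is nondecreasing, this gives $\gamma_k-\beta_k\le C(\varepsilon\Delta+d_k)$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so small that $d_k\le\varepsilon\Delta$ implies $\gamma_k-\beta_k\le c_1\Delta/2$.

Let $H_k=V_k-U_k$ and $h_k=\max_{[\beta_k,\gamma_k]}H_k$. Suppose that $d_k\le\varepsilon\Delta$ and $h_k>0$. The function $H_k$ is Lipschitz and vanishes at $\beta_k$. Between a maximum point and the last zero preceding it, there is therefore a point $z$ with
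$$H_k(z)\ge0,\qquad H_k'(z+)\ge h_k/(\gamma_k-\beta_k).$$
Then $S_k(z)\in[\beta_{k+1},\gamma_{k+1}]$, and
$$h_{k+1}\ge(\ell_z-\tilde\ell_z)(S_k(z))=H_k(z)+(S_k(z)-z)H_k'(z+)\ge2h_k.$$

So $h_k$ at least doubles at each stage until $d_k>\varepsilon\Delta$. But $h_k\le e^{rT}V_0(c)$, while $h_0\ge e^{-o(N)}$ by (II). The doubling must therefore end within $o(N)$ stages. ∎

*Proof of Theorem 4.* Consider $k_0\le k<N_t$ with $\beta_k\le c'$. Then $d_k>\varepsilon\Delta$ by (8), and $x_k+g_k\ge c_1\Delta$ by (6). Either $g_k\ge c_1\Delta/2$, or $x_k\ge c_1\Delta/2$ and (9) gives $g_k^2\ge\varepsilon c_1\Delta^2/K$.

In both cases $g_k$ is at least a fixed multiple of $\Delta$. Hence (8) and (9) give
$$d_k\ge c_2(k-k_0+1)\Delta,\qquad x_k\le\frac{C\Delta}{k-k_0+1}.$$
Summing, we obtain
$$\beta_{k+1}\le b+C\Delta(k_0+1+\log N)=b+o(1).$$
Thus the construction continues up to $k=N_t$, and $\beta_{N_t}\to b$.

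By (7), $s_{N_t}\ge U_0'(b)+(W_{N_t}-1)v(b)$. For fixed $y>b$ and large $N$,
$$V_N(y)\ge V_{N_t}(y)\ge U_0(b)+(y-\beta_{N_t})s_{N_t}.$$
This proves (4).

Now let $t=T$ and $\bar y>b$. By Proposition 2 the first price is at least $s_N$. If the price at stage $k+1$ is at least $s_{k+1}$, then (7) shows that its cutoff is at least $\beta_k$. The next price is then at least $s_k$. By induction, all cutoffs before stage $0$ are at least $b$. ∎

### 3.2 Further results on smooth solutions and kinks

To apply Theorem 4 with a distant deadline, we need smooth solutions that exist for every $T$. The following result supplies them. It is proved in the appendix.

**Theorem 7.** *Let $U_0$ be as in Definition 3, with $\tilde v=v$, and let $\rho,\lambda>0$. Let $Y$ be holomorphic near the disc $\overline{\mathbb D}_\rho=\{|\zeta|\le\rho\}$ and real on the real axis, with $Y(0)=0$ and $Y(\rho)>c$. Suppose that $v$ and $U_0$ extend holomorphically from $[0,c]$ to a neighbourhood of $Y(\overline{\mathbb D}_\rho)$, and that*
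$$U_0''(Y)\,Y'\ne0,\qquad \lambda\zeta\,U_0''(Y)\,Y'=v(Y)\qquad\text{on }\overline{\mathbb D}_\rho. \tag{10}$$
*Then $(U_k)$ is a smooth solution on $[0,c]$ for all $r,T>0$.*

From now on we write
$$\Gamma(z)=z+v(z)/v'(z).$$
The derivative of $z\mapsto(y-z)v(z)$ is $v'(z)(y-\Gamma(z))$. In particular, maximizers for $V_0(y)$ satisfy $\Gamma(z)=y$.

**Corollary 8.** *If $v$ is real-analytic at $0$, there is $c>0$ such that $J_N=e^{-rT}M+O(1/N)$ for all $\bar y\le c$ and all $r,T>0$.*

*Proof.* Since $\Gamma'(0)=2$, the function $V_0$ is analytic near $0$, with $V_0'=v\circ\Gamma^{-1}$ and $V_0''(0)=v'(0)/2$. The map
$$y\mapsto y\exp\int_0^y\Big(\frac{2V_0''(u)}{v(u)}-\frac1u\Big)du$$
is biholomorphic near $0$. Its inverse $Y$ satisfies (10) on a small disc, with $U_0=V_0$ and $\lambda=2$. Thus $(V_k)$ is a smooth solution on an interval that does not depend on $r$ or $T$. By (3) and (5), $0\le V_{k+1}-V_k\le C\Delta^2$ there. Summing over $k$ proves the claim. ∎

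A kink in $V_0$ rules out this conclusion, whatever the behaviour of $V_k$ below the kink.

**Proposition 9.** *If $V_0$ is not differentiable at some $b\in(0,\bar y)$, then for all $r,T>0$ property (1) fails for some truncation $[0,y]$ with $y\le\bar y$. The hypothesis holds on an open and dense set of admissible $v$ in $C^1[0,\bar y]$.*

*Proof.* Suppose that $\partial V_k(z)$ contains a nondegenerate closed interval $I$, where $z>0$. Then $p$ omits the interior of $I+w_kv(z)$. By Lemma 1(iii), so do the one-sided derivatives of $V_{k+1}$, which increase from $0$ to $\infty$. Hence $I+w_kv(z)\subset\partial V_{k+1}(z')$ for some $z'>0$.

Write $\partial V_0(b)=[s-d,s]$ with $d>0$. Iterating from $z_0=b$, we find points $z_k$ such that
$$[s-d,s]+\tau_k\subset\partial V_k(z_k),\qquad \tau_k=\sum_{j<k}w_jv(z_j).$$

Suppose that (1) holds for all truncations. By monotonicity in $y$ and in $k$, we then have $V_k\to V_0$ uniformly on $[0,\bar y]$ and in $k\le N$. As long as $\tau_k\le d/2$, the number $s-d/4$ belongs to $\partial V_k(z_k)$. It is an interior point of $\partial V_0(b)$, so $z_k\to b$ uniformly over these $k$.

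Put $\tau=\min\{d/4,(e^{rT}-1)v(b)/2\}$. It follows that for large $N$ some $k\le N$ has $\tau\le\tau_k\le d/2$. For this $k$ we have $s+\tau\in\partial V_k(z_k)$. Passing to the limit gives $s+\tau\in\partial V_0(b)$, a contradiction.

For the last assertion, suppose that $V_0$ is differentiable on $(0,\bar y)$. The maximizer $z(y)$ is then continuous and nondecreasing, and $\Gamma(z(y))=y$. So $\Gamma$ is strictly increasing on $(0,z(\bar y/2))$.

The maximizers for $V_0(\bar y/2)$ are bounded below by some $z_*>0$, locally uniformly in $v$. An arbitrarily small change of $v'$ on a sufficiently short interval produces points $z<z'<z_*$ with $\Gamma(z)>\Gamma(z')$. This inequality forces a kink, and it persists under small $C^1$ perturbations. ∎

## 4 Two counterexamples

### 4.1 Full monopoly profit

**Theorem 10.** *Let $v(y)=y+y^{n+1}$, where $n$ is a sufficiently large integer. There is $\bar y$ such that, for all $r,T>0$,*
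$$\liminf_{N\to\infty}J_N\ge(1-e^{-rT})M.$$
*In particular, $\lim_{T\to\infty}\liminf_{N\to\infty}J_N=M$. For large $N$, no buyer whose value is below the static monopoly price trades before the deadline.*

*Proof.* We locate a kink $b$ of $V_0$, choose $\bar y$ so that $v(b)$ is the monopoly price, and construct a smooth solution that extends past $b$. Asymptotic statements in this proof refer to $n\to\infty$.

*Step 1: the lower branch of $V_0$.* We have
$$\Gamma(z)=2z-\frac{nz^{n+1}}{1+(n+1)z^n},\qquad \Gamma'(z)=2-\frac{n(n+1)z^n(1+z^n)}{(1+(n+1)z^n)^2}.$$
Thus $\Gamma'>0$ on $[1,\infty)$, and also on $[0,0.6]$ for large $n$.

On the complex disc $|z|\le0.6$ we have $\Gamma(z)=2z+O(n\,0.6^n)$. By Rouché's theorem, for $|y|\le1.15$ the equation $\Gamma(z)=y$ has exactly one root $Z(y)$ in this disc. The root is holomorphic in $y$. Put
$$U_0(y)=(y-Z(y))\,v(Z(y)).$$
Then $U_0'=v(Z)=y/2+O(n\,0.6^n)$. By Cauchy's estimate,
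$$2U_0''=1+E,\qquad E(0)=0,\qquad \varepsilon_n:=\sup_{|y|\le1.1}|E(y)|=O(n\,0.6^n).$$
For real $y\in[0,1.1]$, $U_0(y)$ is the maximum of $(y-z)v(z)$ over $z\in[0,0.6]$.

*Step 2: the kink.* For $y\ge0.6$, let $\widehat V(y)=\max_{z\ge0.6}(y-z)v(z)$. Then $V_0=U_0$ on $[0,0.6]$ and $V_0=\max\{U_0,\widehat V\}$ on $[0.6,1.1]$. On the latter interval, $\widehat V$ has slope at least $0.6$, while $U_0'\le0.56$. Moreover,
$$\widehat V(1)\le0.24+\frac1{n+2}<\frac14\le U_0(1),$$
and $\widehat V(y)\to\infty$ for each fixed $y>1$.

The two branches therefore cross at a unique point $b\in(1,1.05)$, and $b\to1$. We have $V_0=U_0$ on $[0,b]$ and $(V_0-U_0)(b+x)\ge0.04x$ for small $x>0$. This gives (II). By Lemma 1(i), condition (I) holds with $t=T$ and any $a\in(0,b)$.

*Step 3: the choice of $\bar y$.* For $z\in[0.6,1]$ and large $n$,
$$(b-z)v(z)\le\widehat V(1)+2(b-1)<\tfrac14\le\widehat V(b).$$
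So $V_0(b)$ has a maximizer greater than $1$.

Set $\bar y=\Gamma(b)>b$. By Lemma 1(ii) and the monotonicity of $\partial V_0$, every maximizer for $V_0(\bar y)$ also exceeds $1$. It solves $\Gamma(z)=\Gamma(b)$, so it equals $b$. Hence the monopoly price is $v(b)$, and
$$M=(\bar y-b)v(b)/\bar y. \tag{11}$$

*Step 4: smoothness.* On the unit disc, let $X(\xi)=\xi(1-\xi^n)^{-1/n}$. Its Taylor coefficients are nonnegative, its derivative does not vanish, and $\xi X'=v(X)$. It maps $\xi_y=(1+y^{-n})^{-1/n}$ to $y$. With $R=\xi_{1.1}$, we thus have $|X|\le1.1$ on $|\xi|\le R$.

On this disc define
$$\sigma(\xi)=\int_0^\xi E(X(u))\,\frac{du}{u}.$$
The Schwarz lemma gives $|\sigma|\le\varepsilon_n$. By Rouché's theorem, for $|\zeta|<Re^{-\varepsilon_n}$ the equation $\xi e^{\sigma(\xi)}=\zeta$ has exactly one root $\xi(\zeta)$ in $|\xi|<R$. This root is holomorphic in $\zeta$, has nonzero derivative, and is real for real $\zeta$.

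Put $Y(\zeta)=X(\xi(\zeta))$ and $\rho=Re^{-2\varepsilon_n}$. Since
$$\frac{d\zeta}{\zeta}=(1+E(Y))\frac{d\xi}{\xi}=\frac{2U_0''(Y)}{v(Y)}\,dY,$$
condition (10) holds with $\lambda=2$. Finally, $\xi(\rho)\ge Re^{-3\varepsilon_n}$, while
$$\log(R/\xi_{1.05})\sim1.05^{-n}/n,$$
which exceeds $3\varepsilon_n$ for large $n$. Hence $Y(\rho)>1.05$.

Now fix $n$ large enough for all four steps. This choice does not involve $r$ or $T$. By Theorem 7, $(U_k)$ is a smooth solution on $[0,1.05]$. Theorem 4 then gives
$$\liminf_{N\to\infty} V_N(\bar y)\ge(e^{rT}-1)(\bar y-b)v(b),$$
and shows that no type below $b$ trades before $T$. The result follows from (11) and Proposition 2. ∎

### 4.2 Failure arbitrarily close to the uniform distribution

In Theorem 10 the static problem already has a kink. In the next example the static problem is strictly concave for every truncation.

Fix $r,T>0$, and let
$$\theta=\min\{e^{rT}-1,\,1/30\},\qquad b=1-\theta.$$
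Define $\varphi\in C^\infty$ by
$$\varphi(y)=\exp\big(-(y-b/2)^{-1/2}-(1/2-y)^{-1/2}\big)\quad\text{for }b/2<y<1/2,$$
and $\varphi=0$ elsewhere.

**Theorem 11.** *Let $\bar y=1$ and $v(y)=y+\delta\varphi(y)$. For every sufficiently small $\delta>0$, the distribution has an increasing hazard rate, $M=1/4$, and*
$$\liminf_{N\to\infty}J_N\ge(1+2\theta^2)\,e^{-rT}M.$$
*As $\delta\downarrow0$, the density converges to $1$ in $C^\infty[0,1]$.*

*Proof.* The assertions about the density $1/v'$ and the hazard rate $1/((1-y)v')$ are immediate. For small $\delta$ and $y\le1$, the function $z\mapsto(y-z)v(z)$ is strictly concave on $[0,y]$. Its critical point is $y/2$ if $y\le b$ or $y=1$. Thus $M=1/4$, and $V_0(y)=y^2/4$ on $[0,b]$.

Take $\tilde v(y)=y$ and $U_0(y)=y^2/4$. Direct maximization gives $U_k(y)=A_ky^2/2$, where
$$A_0=\tfrac12,\qquad A_{k+1}=A_k+\frac{w_k^2}{A_k+2w_k}.$$
The maximizer for $U_{k+1}(y)$ is $y(A_k+w_k)/(A_k+2w_k)$, which is at least $y-2w_k$ for $y\le1$. This is a smooth solution on $[0,1]$. Condition (II) holds because
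$$(V_0-U_0)(y)\ge\delta\,(y/2)\,\varphi(y/2).$$

Define $t$ by $e^{rt}=1+\theta$. To verify (I) with $a=0.9$, we show by induction that
$$V_k=U_k\ \text{ on }[a_k,b],\qquad a_k:=\tfrac12+12(W_k-1), \tag{12}$$
for $k\le N_t$. Note that $a_k\le0.9$, and that $v=\tilde v$ on $[1/2,1]$.

Assume (12) up to the index $k<N_t$, and write $w=w_k$. Let $y\in[a_{k+1},b]$ and $x=y-a_k$, so that $x\ge12w$. For $z\in[a_k,y)$ we have $\ell_z=\tilde\ell_z$, and this interval contains the maximizer for $U_{k+1}(y)$. It therefore suffices to show that $\ell_z(y)\le U_k(y)$ for $z<a_k$.

Fix such a $z$, and put $u=a_k-z$ and $s=V_k'(z+)$. Choose $j<k$ with $a_j\le z<a_{j+1}$, or take $j=0$ if $z<1/2$. In both cases $V_k(z)\ge V_j(z)=U_j(z)$, so
$$U_k(z)-V_k(z)\le\frac{A_k-A_j}{2}\le w(W_k-W_j)\le w\Big(\frac u{12}+w\Big).$$
We claim that
$$s\le A_ka_k-\frac u4+2w.$$
If $u\ge w$, this follows from the preceding estimate by bounding $s$ by the slope of the chord of $V_k$ over $[z,a_k]$. If $u<w$, it follows from $s\le V_k'(a_k+)=A_ka_k$.

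Convexity and $v(z)\le1$ give $\ell_z(y)\le U_k(a_k)+sx+w(x+u)$. Hence
$$\ell_z(y)-U_k(y)\le-\frac{x^2}4-\frac{xu}4+2wx+w(x+u)\le(x+u)\Big(3w-\frac x4\Big)\le0.$$
This proves (12).

Theorem 4 now yields
$$\liminf_{N\to\infty}V_N(1)\ge\frac{b^2}4+\theta\Big(\frac b2+\theta b\Big)=\frac14+\theta^2\Big(\frac34-\theta\Big)\ge\frac{1+2\theta^2}4.$$
Proposition 2 completes the proof. ∎

**Remark 12.** For $\delta=0$ we have $A_N\to1/2$, so (1) holds. The frequent-offer payoff is therefore discontinuous at the uniform distribution, even in the $C^\infty$ topology. Theorems 10 and 11 give lower bounds and do not identify $\lim_NJ_N$ for fixed $T$. In Theorem 10, offers become frequent before the deadline recedes; we make no claim about the opposite order of limits.

## A Appendix

### A.1 Proof of Theorem 7

The idea is to expand in powers of $\zeta$. To leading order, one step of the recursion multiplies the $j$th coefficient of the error by $(1+jw\lambda)e^{-jw\lambda}$, which is at most $1$.

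*Setting.* Let $\mathcal A$ be the Banach algebra of power series $f=\sum f_j\zeta^j$ with real coefficients and norm $\|f\|=\sum|f_j|\rho^j$. Write $Df=\zeta f'$. All $O(\cdot)$ terms below refer to this norm.

We use the following standard fact. Suppose that $F(\zeta,u)$ has real Taylor coefficients and is holomorphic near $\overline{\mathbb D}_\rho\times\{0\}\subset\mathbb C\times\mathbb C^m$. Then $f\mapsto F(\cdot,f)$ is an analytic map from a neighbourhood of $0$ in $\mathcal A^m$ into $\mathcal A$. This follows from Cauchy's estimates on a slightly larger polydisc.

Put $P=U_0'\circ Y$. By (10), $P'\ne0$ and $v(Y)=\lambda\zeta P'$. We shall construct functions $G_k=Y+\eta_k$, with $\eta_0=0$ and $\eta_k(0)=0$, such that $U_k'(G_k(\zeta))=P(\zeta)$.

Consider one step, and write $G=Y+\eta$ and $w=w_k$. Assume that
$$\mu:=\|\eta\|+\Delta\|D\eta\|+\Delta$$
is small.

*Step 1: the new price.* The function
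$$q(\zeta,u)=\frac{v(Y(\zeta)+\zeta u)}{\zeta P'(\zeta)}$$
is holomorphic near $\overline{\mathbb D}_\rho\times\{0\}$, and $q(\zeta,0)=\lambda$. Consider the equation
$$\frac{P(\zeta e^{wg})-P(\zeta)}{w\zeta P'(\zeta)}=q(\zeta,u).$$
Its left side is holomorphic and equals $g$ at $w=0$. By the implicit function theorem, it has a solution $g(\zeta,u,w)$ that is holomorphic near $\overline{\mathbb D}_\rho\times\{(0,0)\}$, with $g(\zeta,0,0)=\lambda$.

Substituting $u=\eta/\zeta$, we obtain $g\in\mathcal A$ such that $\Phi=\zeta e^{wg}$ satisfies
$$P\circ\Phi=P+wv(G),\qquad \nu:=\|g-\lambda\|\le C\mu. \tag{13}$$
We may assume that $\nu\le\lambda/2$.

*Step 2: inversion of $\Phi$.* Consider the closed set of $\alpha\in\mathcal A$ with $\|\alpha-\lambda\|\le\nu$ and $w\|D\alpha\|\le1$. For such $\alpha$, the powers of $\Psi=\zeta e^{-w\alpha}$ satisfy
$$\|\Psi^j\|\le\rho^je^{-jw(\lambda-\nu)},\qquad \|D(\Psi^j)\|\le2j\rho^je^{-jw(\lambda-\nu)}. \tag{14}$$
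Since $\sup_{x\ge0}xe^{-\lambda x/2}=2/(e\lambda)$, the map $\alpha\mapsto g\circ\Psi$ preserves this set. Its Lipschitz constant is at most $2\nu/(e\lambda)<1$. Its fixed point gives a function $\Psi$ that satisfies (14) and $\Phi\circ\Psi=\mathrm{id}$.

*Step 3: the new state.* In accordance with (5), define
$$\widehat G=G+\frac{wv(G)G'}{P'+wv'(G)G'}=G+wQ\,DG,\qquad Q=\frac{q(\zeta,\eta/\zeta)}{1+wv'(G)G'/P'}.$$
Then $Q=\lambda+O(\mu)$. Set $G_{k+1}=\widehat G\circ\Psi$. Since $Y\circ\Phi=Y+wg\,DY+O(w^2)$, we get
$$\eta_{k+1}=(\widehat G-Y\circ\Phi)\circ\Psi=(\eta+wQ\,D\eta+\mathcal R)\circ\Psi,\qquad \|\mathcal R\|\le C\Delta\mu. \tag{15}$$

For $0<\omega\le1$,
$$\max_{x\ge0}(1+x)e^{-\omega x}=e^{\omega-1}/\omega,$$
and this is $1+O((1-\omega)^2)$ as $\omega\uparrow1$. Hence, uniformly in $j$,
$$\big(1+jw(\lambda+C\mu)\big)e^{-jw(\lambda-C\mu)}\le1+C'\mu^2$$
for a constant $C'$. Expanding $\eta$ in (15) and using (14) gives
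$$\|\eta_{k+1}\|\le(1+C\mu^2)\|\eta\|+C\Delta\mu. \tag{16}$$
Next apply $D$ to (15). The product rule, (14), and the boundedness of $xe^{-\lambda x/2}$ and $x^2e^{-\lambda x/2}$ give
$$\Delta\|D\eta_{k+1}\|\le C(\|\eta\|+\Delta\mu). \tag{17}$$

*Step 4: iteration.* Let $m_k=\Delta+\max_{j\le k}\|\eta_j\|$. As long as $m_k\le\sqrt\Delta$, estimate (17) shows that $\mu\le Cm_k$ at step $k$. So $\mu$ is small, and (16) gives $m_{k+1}\le(1+C\Delta)m_k$.

Since $m_0=\Delta$, induction yields $m_k\le e^{CT}\Delta$ for all $k\le N$ when $N$ is large. Therefore $G_k$ and $\widehat G_k$ are $Y+O(\Delta)$, uniformly in $k$.

*Step 5: identification with $U_k$.* Choose $\rho'<\rho$ with $Y(\rho')>c$. On $[0,\rho']$ both $Y'$ and $P'$ are positive, and $G_k,\widehat G_k\to Y$ in $C^1$ by Cauchy's estimate. Define $\overline U_k$ on $[0,c]$ by
$$\overline U_k(0)=0,\qquad \overline U_k'\circ G_k=P.$$
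Its second derivative $P'/G_k'$ is bounded above and away from zero, uniformly in $N$ and $k$. Also $\overline U_0=U_0$. It remains to show that $\overline U_{k+1}=\mathbf B_{w_k}\overline U_k$.

Form $p$ and $\ell_z$ from $\overline U_k$, and fix $y=G_{k+1}(\zeta^*)\in(0,c)$. At $z=G_k(\zeta)$,
$$\frac{d}{dz}\ell_z(y)=p'(z)\big(y-\widehat G_k(\zeta)\big),\qquad p'(z)>0.$$
Since $\widehat G_k$ is increasing and $\widehat G_k\ge G_k$, the maximum over $z\in[0,y]$ is attained at $\zeta=\Psi(\zeta^*)$. By (13), the slope of the maximizing line is
$$P(\Phi(\zeta))=P(\zeta^*)=\overline U_{k+1}'(y).$$
By Lemma 1(ii), the functions $\mathbf B_{w_k}\overline U_k$ and $\overline U_{k+1}$ have the same derivative almost everywhere. Both vanish at $0$, so they are equal. Thus $\overline U_k=U_k$ for all $k\le N$. ∎
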